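# Optimal Walk Schedules for the Quantum WalkScore Benchmark

Claude

*Autonomous unpublished manuscript*

## Abstract

The Quantum WalkScore (QWS) of Olivier and Nowak rates a quantum computer by its ability to reach a node at distance $d$ using a Hadamard walk and amplitude amplification. Its authors infer from small instances that the number of walk steps grows linearly with $d$. We prove that their circuit, with optimal parameters, needs $\Theta(d^{4/3})$ steps on cycles and $\Theta(d^{3/2})$ steps on 2D-tori. We then construct circuits of linear cost. On cycles, a different ordering of the same four gates passes the test in $\sqrt2\,d+O(d^{2/3})$ steps without ancillas. The constant $\sqrt2$ is optimal even if ancillas and arbitrary gates at the source and target are allowed. On tori, one ancilla qubit and gates at these two nodes suffice to pass every test in the optimal $\Theta(d)$ steps. All bounds are uniform in the size of the graph.

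## 1 Introduction

Application-oriented benchmarks often score a device by the largest instance that it solves. To interpret such a score, one must know how the required resources grow with the instance.

The Quantum WalkScore [1] applies $w$ steps of a discrete-time quantum walk, followed by $m$ rounds of amplitude amplification [2], and requires that a target at distance $d$ be found with a prescribed probability. Its authors argue that suitable parameters always exist. From simulations of small graphs, they model the circuit depth as proportional to the number $w(2m+1)$ of walk steps and conclude that it typically grows linearly in $d$. We know of no later analysis of this scaling.

Several related questions have been studied. The $w^{-1/3}$ decay of the Hadamard walk on the line is classical [3, 4], and Konno expressed its return probability through Legendre polynomials [5]. The band structure of the planar walk with coin $H\otimes H$ is discussed in [6]. Discrete-time state transfer can be engineered with position-dependent coins [7], whereas the plain Hadamard walk gives perfect transfer only over bounded distances [8]. On planar lattices, search algorithms with two marked nodes transfer a state in a time set by the size of the whole lattice [9, 10].

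The closest constructions concern spin chains. Osborne and Linden [11] showed that a packet of width $d^{1/3}$ can travel a distance $d$ with little distortion. Haselgrove [12] showed how to emit and absorb packets by continuously modulating the couplings of two storage spins. The maximal group velocity is the expected speed limit in that setting [13]. We use these ideas, as well as Tulsi's idea of an ancilla that switches a walk on and off [14].

In this work, we determine the cost of the QWS circuit up to constants on both graph families, and we replace it by optimal schedules. There are three new ingredients:

- a way to emit a packet using only sign flips at one node, with no storage site or tunable coupling;
- a sharp dispersive bound for the non-separable planar Hadamard walk on finite tori;
- linear-time transfer in two dimensions through a point where two bands touch, linearly in one direction and quadratically in the other.

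Section 2 defines the schedules, states the results and discusses their scope. Section 3 contains the proofs.

## 2 QWS schedules

### 2.1 Description

**Problem definition.** Let $N=2^n$ with $n\ge2$. A walk step $U$ applies the coin and then the shift.

- On the cycle $\mathbb Z_N$, the coin is $H$. The coin states $|0\rangle,|1\rangle$ move by $+1,-1$, and $c_0=(|0\rangle+i|1\rangle)/\sqrt2$.
- On the torus $\mathbb Z_N^2$, the coin is $H\otimes H$. The coin states $|00\rangle,|10\rangle,|01\rangle,|11\rangle$ move by $e_1,-e_1,e_2,-e_2$, and $c_0=(|00\rangle+i|10\rangle)/\sqrt2$.

The initial state is $s=|0,c_0\rangle$. The target $t$ is at graph distance $d$ from $0$, so $d\le N/2$ on the cycle and $d\le N$ on the torus. Let $P_x$ project onto position $x$, and set $S_0=I-2P_0$ and $S_\chi=I-2P_t$.

As in [1], the test $(n,d)$ is passed if the probability of measuring $t$, averaged over the selected targets, is at least $1/3$ for $d\le2$ and at least $1/5+2^{-d}$ for $d>2$. The cycle targets are $\pm d$. On the torus, the user selects four targets, or the unique one when $d=N$.

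We call $\pm(j,j-d)$ a *diagonal target* if $0\le j,d-j\le N/2$ and $|2j-d|\le2$. For $d<N$ there are at least four of them, and for $d=N$ the unique target is diagonal.

**General structure of the schedules.** The *cost* of a circuit is its number of forward and backward walk steps. We consider three nested classes.

1. The *standard circuit* of [1] is $(U^wS_0U^{-w}S_\chi)^mU^w$ with $w\ge d$. Its cost is $w(2m+1)$.
2. A *plain schedule* is any word in $U,U^{-1},S_0,S_\chi$.
3. A *local schedule* may use ancillas. A step applies $U$, $I$ or $U^{-1}$, controlled by the ancillas. Between steps, one may apply any unitary to the ancillas, and any unitary to the coin and ancillas controlled on the position being $0$, or on its being $t$.

**Theoretical guarantees.** Constants never depend on $n$, $d$ or $t$.

**Theorem 1.** *For all sufficiently large $d$, the least cost of a standard circuit passing the test $(n,d)$ is $\Theta(d^{4/3})$ on the cycle and $\Theta(d^{3/2})$ on the torus. The lower bounds hold for every choice of targets. The torus upper bound is attained by diagonal targets.*

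**Theorem 2.** *Fix $0<\delta<1/4$. On the cycle, the following hold for $d\ge d_0(\delta)$.*

*(a) A plain schedule of cost at most $\sqrt2\,d+C_\delta d^{2/3}$ succeeds with probability at least $1/2-\delta$.*

*(b) A local schedule with one ancilla qubit and cost at most $\sqrt2\,d+C_\delta d^{1/3}$ succeeds with probability at least $1-\delta$.*

*(c) Every local schedule succeeding with probability at least $1/5$ has cost at least $\sqrt2\,d-Cd^{1/3}\log d$.*

**Theorem 3.** *Let $\delta>0$ and $\Delta\ge1$. On the torus, a local schedule with one ancilla qubit and cost at most $C_\delta\Delta$ succeeds with probability at least $1-\delta$ for every target $t\ne0$ satisfying*
$$|t_1-t_2|+(t_1+t_2)^2\le\Delta .$$
*The unitaries applied at the two nodes do not depend on $t$.*

Diagonal targets satisfy this condition with $\Delta=d+4$. Since a step crosses at most one edge, their optimal cost is $\Theta(d)$.

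**Score evaluation.** Tests are ordered by $n$ and then by $d$. If $(n,d)$ is the last test before the first failure, the score is $2^{n-1}+d$ on cycles and $2^n+d$ on tori.

**Corollary 4.** *Suppose a noiseless device can execute circuits of cost at most $J$. Standard circuits score $O(J^{3/4})$ on cycles and $O(J^{2/3})$ on tori. Plain schedules on cycles, and one-ancilla local schedules on tori, achieve the optimal score $\Theta(J)$.*

### 2.2 Discussion

**Choice of torus shift.** Reference [1] does not write out its shift. We let the qubit prepared in $(|0\rangle+i|1\rangle)/\sqrt2$ select the sign of the move and the other qubit select the axis. This makes the distribution symmetric under $x\mapsto-x$, in line with the unbiased walk requested there. Our torus results concern this convention.

**Choice of reflection.** In Fig. 2 of [1], $S_0$ acts on the position only. The guarantee given there is success probability at least $\max(a,1-a)$, where $a$ is the unamplified probability. It is quoted from [2], which requires a reflection about the full initial state, and it can fail for the circuit as drawn. On the cycle with $2\le w=d<N/2$, we have $a=2^{-d}$, but the transition block has rank one. Lemma 5 then bounds the success probability by $1/2$ for every $m$. We analyze the circuit as drawn and check that Theorem 1 holds for either reflection.

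**Choice of cost.** We count walk steps, as the depth model of [1] does. Our schedules use a number of other gates that is at most proportional to their cost. The lower bounds do not concern compilers that merge steps or perform arithmetic directly on the position. The results are asymptotic, and we claim no advantage at the sizes accessible to present hardware.

## 3 QWS results on cycles and tori

### 3.1 Walk specifications

Let $B_w(t)=\langle t|U^w|0\rangle$ be the transition block acting on the coin, and let $T^t$ be translation by $t$. We use the Fourier transform $\sum_xe^{ik\cdot x}\psi(x)$, under which $U$ becomes a matrix $U(k)$.

**Cycle.** With Pauli matrices $X,Y,Z$, we have $U(k)=e^{ikZ}H$. Its eigenvalues are $e^{i\omega}$ and $-e^{-i\omega}$, where
$$\omega=\arcsin\frac{\sin k}{\sqrt2},\qquad \omega'=\frac{\cos k}{\sqrt{1+\cos^2k}},\qquad \omega''=\frac{-\sin k}{(1+\cos^2k)^{3/2}}. \tag{1}$$
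The eigenprojectors $\Pi_\pm(k)$ and $\omega$ are analytic in a strip around the real axis. Let $c_+$ be a real unit vector with $Hc_+=c_+$, so that $\Pi_-(0)c_+=0$.

Let $\Theta$ apply $x\mapsto-x$ to the position and $Y$ to the coin. Then $\Theta U\Theta=-U$, $\Theta S_0\Theta=S_0$, $\Theta s=s$ and $\Theta\bar s=-\bar s$. In particular, it suffices to treat the target $t=d$.

**Torus.** Set
$$k_1=u+v+\tfrac\pi2,\qquad k_2=u-v-\tfrac\pi2,\qquad a=\cos u\cos v,\qquad b=\tfrac12\sin^2u,$$
with $|u|\le\pi/2$ and $|v|\le\pi$. Since $4\mid N$, the allowed momenta $(u,v)$ form a lattice containing the origin.

The matrix $W(k)=-iU(k)$ has determinant one, and
$$\operatorname{tr}W=\sin k_1-\sin k_2=2a,\qquad \operatorname{tr}W^2=-(\cos k_1+\cos k_2)^2=-4\cos^2u\sin^2v .$$
By unitarity, its characteristic polynomial is $z^4-2az^3+2\cos^2u\,z^2-2az+1$. Hence $K=(W+W^\dagger)/2$ satisfies
$$K^2-aK-b=0. \tag{2}$$
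The eigenvalues of $W$ are $e^{\pm i\omega_+}$ and $e^{\pm i\omega_-}$, where $\omega_\pm\in[0,\pi]$ and
$$\cos\omega_\pm=p_\pm=\tfrac12\big(a\pm\sqrt{a^2+4b}\big).$$
We also have
$$(1-p_+)(1-p_-)=1-a-b=\tfrac12(1-\cos u)^2+\cos u\,(1-\cos v)\asymp u^4+v^2. \tag{3}$$
The substitution $v\mapsto v+\pi$ sends $p_\pm$ to $-p_\mp$. Thus the eigenvalues are simple except at $(0,0)$, $(0,\pi)$ and $(0,\pm\pi/2)$. Let $\mathcal Z$ consist of these four points together with $(\pi/2,0)$ and $(\pi/2,\pi)$. All six are allowed momenta.

Finally, $\Phi=(|00\rangle+|11\rangle)/\sqrt2$ is fixed by $H\otimes H$. Therefore $\langle\Phi,W\Phi\rangle=e^{iv}\cos u$ and $\langle\Phi,K\Phi\rangle=a$.

### 3.2 Methods

#### Amplitude amplification

**Lemma 5.** *Let $B_w(t)$ have singular values $\sigma_j=\sin\theta_j$ and orthonormal right singular vectors $v_j$. The standard circuit succeeds with probability*
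$$\sum_j|\langle v_j,c_0\rangle|^2\sin^2\big((2m+1)\theta_j\big)\le(2m+1)^2\|B_w(t)\|^2 . \tag{4}$$
*On the cycle, the $v_j$ can be chosen so that both weights equal $1/2$.*

*Proof.* This is the usual decomposition of two reflections; see [15]. The orthonormal vectors $\chi_j=U^w|0,v_j\rangle$ satisfy $\langle\chi_i,P_t\chi_j\rangle=\sigma_j^2\delta_{ij}$. The spaces spanned by $P_t\chi_j$ and $(I-P_t)\chi_j$ are therefore mutually orthogonal. Each is invariant under $S_\chi$ and under $U^wS_0U^{-w}=I-2\sum_j|\chi_j\rangle\langle\chi_j|$. On it, the product of these reflections is, up to sign, a rotation by $2\theta_j$. This gives (4). Since $B_w(t)$ is real, the $v_j$ can be taken real, which gives the last claim. ∎

In particular, if $\sigma_1>0$ on the cycle, then $m=\lfloor\pi/(4\theta_1)\rfloor$ gives success probability at least
$$(1-\sigma_1^2)/2. \tag{5}$$

#### Dispersion

**Lemma 6.** *Outside $\mathcal Z$, we have $\|\operatorname{Hess}\omega_\pm(k)\|\ge c\operatorname{dist}(k,\mathcal Z)$.*

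*Proof.* By the symmetry $v\mapsto v+\pi$, it suffices to treat $p=p_+$ and $\omega=\omega_+$. First-order perturbation theory gives $|\omega_u|,|\omega_v|\le1$. Put $q=p^2$ and $Q=q+b$. When $0<p<1$, differentiating $p^2-ap-b=0$ gives
$$p_u=p\tan u\,\frac{1-Q}{Q},\qquad \omega_v=\frac{q\cos u\sin v}{Q\sin\omega}. \tag{6}$$

*(i) The region $0<|u|<\pi/2$.* Since $a=p-b/p$, we have $\cos^2u\sin^2v=1-q-b^2/q$. Hence
$$\omega_v^2=\Gamma(q,b):=\frac{q\,[q(1-q)-b^2]}{(1-q)Q^2},\qquad \partial_b\Gamma=-\frac{2q^2(1-q+b)}{(1-q)Q^3}.$$
Apply the vector field $\omega_v\partial_u-\omega_u\partial_v$, which annihilates $q$, and divide by $2\omega_v$. This yields
$$|\omega_v\omega_{uv}-\omega_u\omega_{vv}|=\tfrac12|\sin u\cos u\;\partial_b\Gamma|\ge|\sin u\cos u|\,\frac{q^2}{Q^3}. \tag{7}$$
The inequality extends to $\sin v=0$ by continuity. The Hessian is thus nonzero in this region.

*(ii) Near $|u|=\pi/2$.* By (6), $\omega_v$ is a smooth positive multiple of $\cos u\sin v$. Its gradient is nonzero on this line except where $\sin v=0$. Near those two points, its norm is at least $c(|\cos u|+|\sin v|)$.

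*(iii) The line $u=0$, outside $\mathcal Z$.* If $\cos v<0$, then $p=u^2/(2|\cos v|)+O(u^4)$, so $|\omega_{uu}|=1/|\cos v|$. This branch is smooth at $(0,\pi)$, so a neighborhood of that point is also covered. If $0<\cos v<1$, then (6) gives $|\omega_{uu}|=|\tan v|\ne0$.

*(iv) Near $(0,\pm\pi/2)$.* The pair $\xi=(a,\sqrt2\sin u)$ is a smooth coordinate system in which $p=(\xi_1+|\xi|)/2$. The Hessian of $|\xi|$ has norm $1/|\xi|$, and first derivatives are bounded. Hence $\|\operatorname{Hess}\omega\|\to\infty$.

*(v) Near $(0,0)$.* Here $q,Q\to1$. Fix a small $\epsilon>0$. For $|u|\ge\epsilon|v|$, the claim follows from (7). For $|u|\le\epsilon|v|$, equation (3) gives $\sin^2\omega=(1+o(1))v^2$, so
$$1-Q=(1+o(1))v^2+O(u^2).$$
By (6), $p_u=O(|u|v^2)$, $Q_u=O(|u|)$ and $\omega_u=O(|uv|)$. Differentiating again gives $p_{uu}=(1+o(1))v^2+O(u^2)$. Since $\omega_{uu}\sin\omega=-p_{uu}-p\,\omega_u^2$, we obtain $|\omega_{uu}|\ge|v|/2$ for small $\epsilon$ and $v$.

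The bound therefore holds near $\mathcal Z$, and the Hessian vanishes nowhere else. Compactness completes the proof. ∎

**Lemma 7.** *For $w\ge1$ and every $t$,*
$$\|B_w(t)\|\le C(1+w/N)\,w^{-\alpha},$$
*with $\alpha=1/3$ on the cycle and $\alpha=1/2$ on the torus.*

*Proof.* By (1), $\omega''$ has only simple zeros. Van der Corput's lemma for integrals gives the known bound $Cw^{-1/3}$ on the infinite line [3, 4]. The cycle block is a sum over $O(1+w/N)$ lifts of $t$.

On the torus, we may assume $w\le N^2$, since the bound is otherwise trivial. The momenta in $\mathcal Z$ contribute $O(N^{-2})$. It remains to bound four sums
$$N^{-2}\sum_{k\notin\mathcal Z}e^{i(\pm w\omega(k)-k\cdot t)}\,\Pi(k),$$
where $\Pi$ is an eigenprojector.

Split the momenta into dyadic shells $\lambda\le\operatorname{dist}(k,\mathcal Z)<2\lambda$, where $c/N\le\lambda\le C$ and distance is measured in the variables $(\cos k_j,\sin k_j)$. By Lemma 6, each shell splits into three pieces on which $|\partial_e^2\omega|\ge c\lambda$ for $e=(1,0)$, $(0,1)$ and $(1,1)$ respectively. Each piece meets $O(\lambda N)$ closed lattice lines of its direction $e$.

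In these variables, the pieces, the lines, $\partial_e^2\omega$ and the entries of $\Pi$ belong to fixed semialgebraic families. Uniform finiteness and monotonicity for such families [16, Ch. 3] show that each line meets each piece in $O(1)$ arcs or points. After $O(1)$ further cuts, $\partial_e^2\omega$ has constant sign on each arc, and the real and imaginary parts of the entries of $\Pi$ are monotone.

We use the following estimate [17, Ch. 1, Theorem 2.7]: if $f''$ has constant sign and $|f''|\ge\rho>0$ on $[l_0,l_1]$, then
$$\Big|\sum_{l=l_0}^{l_1}e^{2\pi if(l)}\Big|\le\big(|f'(l_1)-f'(l_0)|+2\big)\big(4\rho^{-1/2}+3\big).$$
Along an arc, we can take $\rho=cw\lambda/N^2$, and $f'$ varies by $O(w/N)$. Summation by parts removes $\Pi$. The total is at most
$$\frac C{N^2}\sum_\lambda\lambda N\Big(1+\frac wN\Big)\Big(\frac N{\sqrt{w\lambda}}+1\Big)\le C\Big(1+\frac wN\Big)\Big(w^{-1/2}+\frac1N\Big).$$
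Since $1/N\le w^{-1/2}$, the claim follows. ∎

#### Packets on the cycle

Put $s_j=U^{4j}s$ and $\beta_j=4^{-j}\binom{2j}{j}$. The sequence $\beta_j$ decreases, and $\beta_j\asymp j^{-1/2}$. The identity (8) is the amplitude form of the return probability in [5].

**Lemma 8.** *For $1\le j<N/4$,*
$$\langle s,s_j\rangle=\tfrac{1+i}2(-1)^j\beta_j. \tag{8}$$
*For $1\le L<N/4$, the numbers $\nu_L=\|\sum_{j<L}s_j\|^2$ are increasing and lie in $[L/2,L]$. The map*
$$Fc=\nu_L^{-1/2}\sum_{j=0}^{L-1}U^{4j}|0,c\rangle$$
*is a real isometry. If $w_*\equiv d\pmod2$ and $|w_*-\sqrt2\,d|\le1$, then*
$$\|(U^{w_*}-T^d)Fc_+\|^2\le Cd^{1/3}/L. \tag{9}$$

*Proof.* We have
$$U(k)^2=\cos^2k+i\sin k\cos k\,(X+Z)-i\sin^2k\,Y.$$
Its eigenphases are $\pm\Omega$, where $\cos\Omega=\cos^2k$. Hence
$$\langle c_0,U(k)^{2l}c_0\rangle=\cos l\Omega-i\sin l\Omega\,\tan(\Omega/2).$$
For $2l<N$, the average over the allowed momenta equals the average over the circle. On $[0,\pi/2]$, we have $dk=\cos(\Omega/2)\,d\Omega/\sqrt{2\cos\Omega}$. Mehler's formula for the Legendre polynomials,
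$$\mathcal L_l(0)=\frac2\pi\int_0^{\pi/2}\frac{\cos((l+\frac12)\Omega)}{\sqrt{2\cos\Omega}}\,d\Omega,$$
shows that the average is $\frac{1+i}2\mathcal L_l(0)+\frac{1-i}2\mathcal L_{l-1}(0)$. Taking $l=2j$ gives (8).

It follows that $\nu_{l+1}-\nu_l=\sum_{j=0}^l(-1)^j\beta_j\in[1/2,1]$. The unit vectors $Fc_0$ and $F\bar c_0$ lie in different eigenspaces of $\Theta$, so $F$ is an isometry.

For (9), use Parseval's identity. The summand is $\pi$-periodic, because $U(k+\pi)=-U(k)$ and $w_*\equiv d\pmod2$. For $0<|k|\le\pi/2$,
$$\Big\|\sum_{j<L}U(k)^{4j}\Big\|\le\frac1{|\sin2\omega|}\le\frac C{|k|},$$
and
$$\|(U(k)^{w_*}-e^{ikd})c_+\|\le|w_*\omega-kd|+2\|\Pi_-(k)c_+\|\le C(d|k|^3+|k|).$$
The last norm is also at most $2$, and it vanishes at $k=0$. The left side of (9) is therefore at most
$$\frac C{LN}\sum_{0<|k|\le\pi/2}\min(k^{-2},d^{2/3})\le\frac{Cd^{1/3}}L. \qquad ∎$$

#### Emission by sign flips

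A sign flip is a strong perturbation. To obtain weak ones, we take group commutators of two flips that are far apart in time.

**Lemma 9.** *Let $\eta>0$ be sufficiently small, let $M=\lceil L/\eta^2\rceil$, and suppose $M+L<N/4$. There are a word $V$ in $U^{\pm4},S_0$ of cost $O(L^2/\eta^3)$ and a phase $\gamma$ such that $Vs=e^{i\gamma}Fc_0+O(\eta)$.*

*Proof.* We work in the invariant subspace $\Theta=1$. Write $R(e)=I-2|e\rangle\langle e|$. In this subspace, $S_0=R(s)$ and $R(s_j)=U^{4j}S_0U^{-4j}$.

*Step 1: weak rotations.* Let $e$ be a unit vector with small overlap $\alpha=\langle e,s\rangle$. On the span of $s$ and $e$,
$$R(e)R(s)=-I+2\big(\alpha|e\rangle\langle s|-\bar\alpha|s\rangle\langle e|\big)+O(|\alpha|^2).$$
On its orthogonal complement, the product is the identity.

For $M\le j<M+L$, let $G_j=(R(s_j)R(s))^{2}$ if $j$ is odd, and its inverse if $j$ is even. By (8),
$$G_j=I+\epsilon_j\big(\zeta|s_j\rangle\langle s|-\bar\zeta|s\rangle\langle s_j|\big)+O(\epsilon_j^2), \tag{10}$$
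where $\epsilon_j=2\sqrt2\,\beta_j$ and $\zeta=e^{-i\pi/4}$. The error term has range in the span of $s$ and $s_j$. With $\epsilon=\epsilon_M$, we have $L\epsilon^2\asymp\eta^2$. Since $\beta_{j+1}/\beta_j=1-1/(2j+2)$, the total variation of $\epsilon_j$ on this range is $O(\epsilon\eta^2)$.

*Step 2: one sweep.* Define $\Psi_M=s$ and $\Psi_{j+1}=G_j\Psi_j$. Put $z_j=\langle s,\Psi_j\rangle$ and $h_j=\langle s_j,\Psi_j\rangle$. By (10),
$$\Psi_{j+1}=\Psi_j+x_js+y_js_j,\qquad x_j=-\bar\zeta\epsilon_jh_j+O(\epsilon^2),\qquad y_j=\zeta\epsilon_jz_j+O(\epsilon^2).$$
Thus $\Psi_j=A_js+\sum_{M\le l<j}y_ls_l$ for a scalar $A_j$. Taking the inner product with $s$ gives $A_j=z_j+O(L\epsilon^2)=O(1)$.

Let $\mathcal V=\sum_j|z_{j+1}-z_j|$. By the alternating signs in (8), the numbers $\langle s_j,s_l\rangle$ with $M\le l<j$ have bounded partial sums in $l$. Their absolute sum is $O(\sqrt L)$. Summation by parts gives
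$$|h_j|\le C\epsilon+C\epsilon(1+\mathcal V)+C\epsilon^2\sqrt L\le C\epsilon(1+\mathcal V).$$
Consequently,
$$|z_{j+1}-z_j|\le|x_j|+\epsilon|y_j|\le C\epsilon^2(1+\mathcal V).$$
Summing gives $\mathcal V\le C\eta^2(1+\mathcal V)$, so $\mathcal V=O(\eta^2)$ for small $\eta$.

The sequence $\epsilon_jz_j-\epsilon$ therefore starts at zero and has total variation $O(\epsilon\eta^2)$. Sums of at most $L$ consecutive $s_j$ have norm at most $\sqrt L$. A second summation by parts shows that
$$\Psi:=\Psi_{M+L}=A_{M+L}\,s+\zeta\epsilon\sqrt{\nu_L}\,U^{4M}Fc_0+O(\eta^2). \tag{11}$$

*Step 3: amplification.* The middle term of (11) has norm $\asymp\eta$, and its overlap with $s$ is $O(L\epsilon^2)=O(\eta^2)$. Up to a global phase, we can thus write
$$\Psi=\cos\theta\,s+\sin\theta\,s^\perp,\qquad\theta\asymp\eta,\qquad s^\perp=e^{i\gamma}U^{4M}Fc_0+O(\eta),$$
where $s^\perp$ is a unit vector orthogonal to $s$.

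The word $G=G_{M+L-1}\cdots G_M$ has cost $O(LM)$, and $R(\Psi)=GS_0G^{-1}$. The product $R(\Psi)R(s)$ rotates the plane of $s,s^\perp$ by exactly $2\theta$. Take
$$V=U^{-4M}(GS_0G^{-1}S_0)^{r},\qquad r=\lfloor\pi/(4\theta)\rfloor .$$
This word has the stated action, and its cost is $O(rLM)=O(L^2/\eta^3)$. ∎

#### Emission with one ancilla

The following is a discrete-time form of emission from a storage site [12]. It holds on both graphs. The ancilla starts in the state *parked*, and a step applies $U$ only when the ancilla is in the state *moving*.

**Lemma 10.** *Let $f_0,\dots,f_{L-1}$ be coin vectors such that $\|\sum_{j=l}^{L-1}U^j|0,f_j\rangle\|\le1$ for every $l$. Put $\xi=\sum_jU^j|0,f_j\rangle$. A local schedule of cost $L$, with gates only at the source, prepares*
$$\xi\otimes|\mathrm{moving}\rangle+\sqrt{1-\|\xi\|^2}\;s\otimes|\mathrm{parked}\rangle. \tag{12}$$

*Proof.* Set $\xi_0=0$ and $\xi_{l+1}=U\xi_l+|0,f_{L-1-l}\rangle$. Then $\|\xi_l\|\le1$ and $\xi_L=\xi$. Suppose that (12) has been prepared with $\xi_l$ in place of $\xi$. After one step, the state agrees away from position $0$ with the corresponding state for $\xi_{l+1}$. Both are unit vectors, so their components at position $0$ have equal norms. A unitary on the coin and ancilla at that position maps one to the other. ∎

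### 3.3 Results and discussion

#### Cost of the standard circuit

*Proof of Theorem 1.* If a test is passed, some target is found with probability at least $1/5$. Lemmas 5 and 7, together with $w,N\ge d$, give
$$w(2m+1)\ge\frac{c\,w^{1+\alpha}}{1+w/N}\ge\frac c2\min(w^{1+\alpha},Nw^\alpha)\ge\frac c2\,d^{1+\alpha}.$$
This proves both lower bounds.

*Cycle upper bound.* Take $L=\lceil C_1d^{1/3}\rceil$ with $C_1$ large. By (9),
$$\frac12\le|\langle T^dFc_+,U^{w_*}Fc_+\rangle|\le\frac{L^2}{\nu_L}\max_{|j|<L}\|B_{w_*+4j}(d)\|.$$
Some $w=w_*+O(L)$ of the correct parity thus has $\sigma_1=\|B_w(d)\|\ge1/(4L)$. Lemma 7 gives $\sigma_1=o(1)$. By (5), some $m=O(d^{1/3})$ yields success probability at least $1/2-o(1)$.

*Torus upper bound.* Take $w=d$ and a diagonal target. Only lifts of $t$ to $\mathbb Z^2$ of $\ell^1$-norm $d$ contribute. There is at most one in each quadrant, and its coordinates have absolute values $d/2+O(1)$.

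In the quadrant $(+,-)$, paths use only the coin states $00$ and $11$. All four entries of $H\otimes H$ between these states equal $1/2$. For each choice of first and last move, there are $\binom{d-2}{d/2+O(1)}$ paths. The contribution of this lift is therefore
$$\sigma\big(|\Phi\rangle\langle\Phi|+o(1)\big),\qquad\sigma=\sqrt{2/(\pi d)}.$$
In the quadrant $(-,+)$, the same count gives $(-1)^d\sigma(|\Phi'\rangle\langle\Phi'|+o(1))$, where $\Phi'=(|01\rangle-|10\rangle)/\sqrt2$. In the other two quadrants, the relevant coin submatrix is $\pm H/\sqrt2$, so the contribution is $O(2^{-d/2})$.

Hence $B_d(t)^\dagger B_d(t)=\sigma^2(\Pi+o(1))$, where $\Pi$ projects onto $\Phi$, onto $\Phi'$, or onto their span. For $m=\lfloor\pi/(4\sigma)\rfloor$, formula (4) gives success probability
$$\langle c_0,\Pi c_0\rangle+o(1)\ge1/4-o(1).$$
This passes the test for large $d$, at cost $O(d^{3/2})$. ∎

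If $S_0$ is replaced by $I-2|s\rangle\langle s|$, the success probability becomes $\sin^2((2m+1)\theta)$ with $\sin\theta=\|B_w(t)c_0\|$ [2]. This norm is at most $\|B_w(t)\|$, and is comparable to it in both constructions above. Theorem 1 therefore holds for that reflection too.

#### Optimal schedules on cycles

*Proof of Theorem 2.* Let $\eta$ be small in terms of $\delta$, and take $L=\lceil d^{1/3}/\eta^2\rceil$. Since $N\ge2d$, Lemmas 8 and 9 apply for large $d$. In particular,
$$U^{w_*}Fc_+=T^dFc_++O(\eta). \tag{13}$$

*(a)* The word $V$ of Lemma 9 is real, so $V\bar s=e^{-i\gamma}F\bar c_0+O(\eta)$. Since $c_0,\bar c_0$ form an orthonormal basis, there is a unit coin vector $c'$ with $V|0,c'\rangle=Fc_++O(\eta)$.

Let $V_t=T^dVT^{-d}$. This is the word $V$ with each $S_0$ replaced by $S_\chi$. Run the plain schedule $V_t^{-1}U^{w_*}V$. By (13) and the isometry property of $F$, its amplitude on $|d,c'\rangle$ is
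$$e^{i\gamma}\langle T^dFc_+,U^{w_*}Fc_0\rangle+O(\eta)=e^{i\gamma}\langle c_+,c_0\rangle+O(\eta).$$
Since $c_+$ is real, $|\langle c_+,c_0\rangle|^2=1/2$. The cost is $w_*+O(L^2/\eta^3)$.

*(b)* Since $\nu_l$ is increasing, Lemma 10 prepares $Fc_+\otimes|\mathrm{moving}\rangle$ exactly in at most $4L$ steps. Apply $U^{w_*}$, and then the inverse of the preparation translated to $t$. By (13), the amplitude at the target is $1-O(\eta)$. The cost is at most $w_*+8L$.

*(c)* Consider a schedule of cost $J\le\sqrt2\,d$, and put $\kappa=d^{-1/3}$. By (1),
$$|\operatorname{Im}\omega(k\pm i\kappa)|\le\kappa/\sqrt2+C\kappa^3 .$$
Shift the contour in the Fourier integral for the infinite line by $\pm i\kappa$. At most two lifts of $t$ lie within distance $J$ of the origin, and each has distance at least $d$. Thus
$$\beta:=\max_{|j|\le J}\|B_j(t)\|\le C\exp\big(-d^{-1/3}(d-J/\sqrt2)\big). \tag{14}$$

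Call a subcircuit *free* if it contains only steps and gates on the ancillas. A free subcircuit has the form $\sum_{|j|\le J}U^j\otimes M_j$. Replacing $U$ by $e^{i\theta}$ gives a unitary function with Fourier coefficients $M_j$, so $\|M_j\|\le1$. Its block from position $0$ to position $t$ therefore has norm at most $(2J+1)\beta$.

Merge the gates between steps into $J+1$ gates of the form $g(I+E_0+E_t)$. Here $g$ acts on the ancillas, $E_x=P_xE_xP_x$, $\|E_x\|\le2$, and $I+E_0$ is unitary.

First compare the schedule with the circuit in which every $E_t$ is deleted. A telescoping sum bounds the final amplitude at $t$ by $2J+3$ times the largest amplitude at $t$ over prefixes of the latter circuit. Next expand each such prefix according to the last occurrence of $E_0$. This bounds its amplitude at $t$ by $2J+3$ times the bound for a free subcircuit. Therefore
$$5^{-1/2}\le(2J+3)^2(2J+1)\beta .$$
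With (14), this gives $J\ge\sqrt2\,d-Cd^{1/3}\log d$. ∎

#### Optimal schedules on tori

We emit a packet that is almost unchanged, up to a phase, by translation to the target. The target can then absorb it by running the emission backwards.

*Proof of Theorem 3.* Let $\eta$ be small, and set
$$\kappa=\eta^4/\Delta,\qquad r=e^{-\kappa},\qquad\mu=\cosh\kappa,\qquad\psi=\sum_{j\ge0}(rW)^j|0,\Phi\rangle .$$

*Step 1: momentum distribution.* By (2),
$$(\mu-K)^{-1}=\frac{\mu-a+K}{\mu^2-a\mu-b}.$$
Using $\langle\Phi,K\Phi\rangle=a$, we obtain
$$\|\psi(k)\|^2=\langle\Phi,(1+r^2-2rK)^{-1}\Phi\rangle=\frac{\mu}{2r(\mu^2-a\mu-b)}.$$
Now $\mu^2-a\mu-b=(1-a-b)+(\mu-1)(\mu+1-a)$. With $\rho=\max(u^2,|v|)$, equation (3) gives
$$\|\psi(k)\|^2\asymp(\kappa^2+\rho^2)^{-1}. \tag{15}$$

Let $\mathcal N(\lambda)$ count the allowed momenta with $\rho\le\lambda$. For $\lambda\ge\kappa$, this region is covered by $O((\lambda/\kappa)^{3/2})$ rectangles with sides $\sqrt\kappa$ and $\kappa$. Each contains at most $\mathcal N(\kappa)$ lattice points, as one sees by subtracting one of these points from the others. Thus, for every $N$,
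$$\mathcal N(\lambda)\le C(\lambda/\kappa)^{3/2}\mathcal N(\kappa).$$

By (15), the total weight is at least $c\,\mathcal N(\kappa)\kappa^{-2}$. The shell $\lambda<\rho\le2\lambda$ has weight at most $C\mathcal N(\kappa)(\lambda/\kappa)^{3/2}\lambda^{-2}$. Summing over dyadic shells, the momentum distribution of $\hat\psi=\psi/\|\psi\|$ satisfies
$$\Pr[\rho>\lambda]\le C\sqrt{\kappa/\lambda}. \tag{16}$$

*Step 2: translation.* We have
$$k\cdot t=u(t_1+t_2)+v(t_1-t_2)+\tfrac\pi2(t_1-t_2).$$
If $\rho\le\eta^2/\Delta$, the first two terms sum to at most $2\eta$ in absolute value. By (16), the other momenta have probability $O(\eta)$. Hence
$$|\langle T^t\hat\psi,\hat\psi\rangle|\ge1-C\eta. \tag{17}$$

*Step 3: emission and absorption.* Let $L=\lceil2\kappa^{-1}\ln(1/\eta)\rceil$, so that $r^L\le\eta^2$. Put
$$\xi=\frac1{(1+r^L)\|\psi\|}\sum_{j<L}(rW)^j|0,\Phi\rangle .$$
The part of the sum with $l\le j<L$ equals $((rW)^l-(rW)^L)\psi$, which has norm at most $(1+r^L)\|\psi\|$. Lemma 10 therefore applies. Let $\Xi$ be the state that it prepares. Since
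$$\operatorname{Re}\langle\hat\psi,\xi\rangle\ge\frac{1-r^L}{1+r^L},$$
the state $\Xi$ is within $2\eta$ of $\hat\psi\otimes|\mathrm{moving}\rangle$.

Now apply the inverse of the preparation, with its gates moved from $0$ to $t$. The amplitude on $|t,c_0\rangle\otimes|\mathrm{parked}\rangle$ is $\langle T^t\Xi,\Xi\rangle$. By (17), its modulus is at least $1-C\eta$. Taking $\eta=c\delta$ gives the required probability at cost $2L\le C_\delta\Delta$. ∎

#### Consequences for the score

*Proof of Corollary 4.* If all tests with $d\le D$ are passed, the score is $\Omega(D)$. If all tests with $d=D$ fail, it is $O(D)$. Theorem 1 gives the bounds for standard circuits. The bound $O(J)$ holds for all schedules, because the cost of passing a test is at least $d$. Theorem 3 passes every torus test at cost $O(d)$, and Theorem 2(a) does so on cycles for large $d$.

It remains to pass the cycle tests with bounded $d$ at a cost independent of $N$. For $d\ge3$, take $w=d$. Then $\sigma_1=2^{-(d-1)/2}$, and (5) gives probability at least $3/8$, which exceeds the threshold. For $d\le2$, take $m=0$:

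- for $d=1$, the choice $w=1$ gives probability $1/2$;
- for $d=2$ and $N=4$, the choice $w=2$ gives $1/2$;
- for $d=2$ and $N\ge8$, the choice $w=4$ gives $3/8$. ∎

## 4 Conclusion

The QWS circuit has superlinear cost for every choice of its two parameters, with exact exponents $4/3$ on cycles and $3/2$ on tori. Emitting a packet at the source and absorbing it at the target removes this overhead. On cycles, the original four gates attain the optimal cost $(\sqrt2+o(1))d$. On tori, one ancilla qubit and gates at two nodes give the optimal order $d$ for targets that the protocol permits. With these schedules, the score grows in proportion to the number of walk steps that a device can execute.

We leave open whether linear cost on the torus is possible without the ancilla, and what the optimal cost is for targets far from the diagonal.
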